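\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\newcommand{\om}{\overline m}
\newcommand{\um}{\underline m}

\title{Uniqueness, shape and basins of attraction of travelling waves for an epidemiological model with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a non-monotone reaction-diffusion system for two competing types of pathogens that mutate into each other. Griette and Raoul constructed a travelling wave of minimal speed for this model, and left open its uniqueness and the convergence of solutions to it. We settle both questions, for every admissible speed and for all growth, competition and (possibly unequal) mutation rates that allow invasion. Each wave is unique up to translation, and we determine exactly which initial data it attracts. Localized data converge to the minimal wave with a logarithmic delay. We also find the exact mutation threshold below which the mutant profile has a hump.
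\end{abstract}

\section{Introduction}

A pathogen often evolves while it spreads. A virulent strain has an advantage at the edge of an epidemic, where susceptible hosts are abundant, and may lose it behind the front. One would like to know whether the composition of the front is determined by the traits of the strains, or whether it keeps a memory of the initial outbreak.

For a single strain the answer is classical. The Fisher-KPP equation \cite{Fisher,KPP}
\begin{equation}\label{KPP}
\partial_tv-\Delta v=hv(1-v),\qquad h>0,
\end{equation}
has one travelling wave $\varphi_c(x-ct)$ for each $c\geq2\sqrt h$, normalized by $\varphi_c(0)=1/2$. Bramson \cite{Bramson} characterized the initial data attracted by each of these waves.

\medskip

Griette and Raoul \cite{GR} introduced the following model for a wild type $w$ and a mutant $m$:
\begin{equation}\label{GR}
\left\{\begin{array}{l}
\partial_tw-\Delta w=w\left(1-(w+m)\right)+\mu(m-w),\\[2pt]
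\partial_tm-\Delta m=rm\left(1-\frac{w+m}K\right)+\mu(w-m),
\end{array}\right.
\end{equation}
where $r>1$, $0<K<1$ and $\mu>0$. We work with the more general version studied by Griette and Matano \cite{GM1,GM2}:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tw-\Delta w=f_w(w,m):=w\left(r_w-\kappa_w(w+m)\right)+\mu_mm-\mu_ww,\\[2pt]
\partial_tm-\Delta m=f_m(w,m):=m\left(r_m-\kappa_m(w+m)\right)+\mu_ww-\mu_mm.
\end{array}\right.
\end{equation}
We write $u=(w,m)$, $f=(f_w,f_m)$ and $S=w+m$. A \emph{travelling wave} of speed $c\in\R$ is a bounded solution $U$, with positive components, of
\begin{equation}\label{TW}
\cL U:=-U''-cU'=f(U)\ \text{ on }\R,\qquad U(+\infty)=0.
\end{equation}
We impose no condition at $-\infty$.

\medskip

Under restrictions on $r,K,\mu$, the main theorem of \cite{GR} provides a wave of minimal speed for \eqref{GR}. Girardin obtained, for a large class of systems containing \eqref{sys}, waves of all speeds $c\geq c_*$ and the spreading speed \cite{G1}, as well as the decay of the waves at $+\infty$ \cite{G2}; see also \cite{MBC}. Griette and Matano \cite{GM1,GM2} proved that solutions approach the positive equilibrium behind the front (see \cite{CCY} for bounded domains).

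Uniqueness of the waves and convergence to them are stated as open problems in \cite{GR}. Uniqueness is proved in \cite{G2} when $\kappa_w=\kappa_m$, in which case $m/w$ is constant along a wave and the problem is scalar. This case never occurs in \eqref{GR}, where $\kappa_m/\kappa_w=r/K>1$. Convergence is conjectured in \cite{G2} and observed numerically in \cite{GR,GM2}. We know of no published proof of either property for \eqref{GR}. Here we prove both under the following assumption alone.

\begin{ass}\label{ass}
$r_w,r_m\in\R$, $\kappa_w,\kappa_m,\mu_w,\mu_m>0$, and the largest eigenvalue $h$ of
\[L:=\begin{pmatrix}r_w-\mu_w&\mu_m\\ \mu_w&r_m-\mu_m\end{pmatrix}\]
is positive.
\end{ass}

The condition $h>0$ is necessary, since otherwise all solutions tend to zero, by \eqref{rho} below. For \eqref{GR}, Assumption~\ref{ass} holds for all $r,K,\mu>0$. It is in force in the whole paper. It implies that $f$ has exactly one positive zero $u^*=(w^*,m^*)$ (Lemma~\ref{lem:null}).

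\medskip

Let $X=(1,P)$, $P>0$, satisfy $LX=hX$, and let $c_*:=2\sqrt h$. For $c\geq c_*$ we set
\[\nu:=\sqrt{c^2-4h},\qquad\lambda:=\frac{c-\nu}2,\qquad
e_c(x):=\begin{cases}e^{-\lambda x}&\text{if }c>c_*,\\(1+|x|)e^{-\lambda x}&\text{if }c=c_*.\end{cases}\]
Solutions are always nonnegative and bounded, and are called \emph{entire} if they are defined for all $t\in\R$. Bounded nonnegative initial data give global solutions. A nonzero entire solution has positive components, by the strong maximum principle. By parabolic estimates, any sequence of translates of a solution has a subsequence that converges in $C^{1,2}_{loc}$, away from the initial time.

Section~\ref{sec:results} contains our three theorems, on uniqueness, on the shape of the waves and on the Cauchy problem. They are proved in Sections~\ref{sec:unique}, \ref{sec:shape} and \ref{sec:cauchy}. Some properties of $f$ and of entire solutions are collected in the Appendix.

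\section{Main results}\label{sec:results}

We begin with the classification of travelling waves. It extends, in any dimension, to all entire solutions that decay at least as fast as a wave.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the following statements hold.
\begin{enumerate}
\item[(i)] A travelling wave of speed $c$ exists if and only if $c\geq c_*$. For such $c$ there is a wave $U_c$ with
\[\lim_{x\to-\infty}U_c(x)=u^*,\qquad\lim_{x\to+\infty}\frac{U_c(x)}{e_c(x)}=X.\]
\item[(ii)] Every travelling wave of speed $c$ is a translate of $U_c$.
\item[(iii)] Let $c\geq c_*$, and let $u\not\equiv0$ be an entire solution of \eqref{sys} on $\R\times\R^N$ such that $S(t,x)\leq Ce_c(x_1-ct)$ for some $C$. Then $u(t,x)=U_c(x_1-ct-k)$ for some $k\in\R$.
\end{enumerate}
\end{thm}

The new statements are (ii) and (iii). Part (i) is essentially contained in \cite{G1,G2,GM1,GM2}, and we recover it along the way. No comparison principle is available for \eqref{sys}, and we replace it by two arguments that together cover all coefficients. Order the types so that $\kappa_w\leq\kappa_m$.
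\begin{itemize}
\item If $r_m\geq r_w$ or $P\leq1$, we construct a norm on $\R^2$, whose unit ball is in general a hexagon, in which the reaction separates solutions at a rate at most $h$. This covers \eqref{GR}.
\item Otherwise such a norm may not exist (Remark~\ref{rk:nonorm}). We then compare upper and lower envelopes of the solutions, using a weight that solves an auxiliary equation driven by one of the envelopes.
\end{itemize}
The use of convex sets for systems with equal diffusion rates goes back to \cite{Weinberger}, and coupled upper and lower solutions are a standard tool \cite{Pao}. A scalar counterpart of (iii) is due to Berestycki and Hamel \cite{BH}. Our proof does not cover unequal diffusion rates or arbitrary competition matrices.

\medskip

Next we describe the profile when the mutant is more sensitive to competition and has the smaller carrying capacity, as in \eqref{GR}.

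\begin{thm}\label{thm:shape}
In addition to Assumption~\ref{ass}, suppose that $\kappa_w<\kappa_m$ and $r_m/\kappa_m<r_w/\kappa_w$. Let $c\geq c_*$ and $U_c=(w,m)$. Then
\[w'<0,\qquad(w+m)'<0,\qquad\Big(\frac m{w+m}\Big)'>0\qquad\text{on }\R.\]
If $\mu_w+\mu_m\geq r_m$, then $m'<0$ on $\R$. If $\mu_w+\mu_m<r_m$, there is $\bar x\in\R$ such that $m'>0$ on $(-\infty,\bar x)$ and $m'<0$ on $(\bar x,\infty)$.
\end{thm}

For \eqref{GR}, the mutant therefore has a hump if and only if $\mu<r/2$, whatever $K<1$ and $c\geq c_*$. Three shapes are left possible in \cite[Theorem 2.2]{GR}, and the hump is established there for small $\mu$. Since \cite{GR} assumes $\mu<r/2$, the other two shapes never occur in its range of parameters. This agrees with the simulations reported in that paper.

\medskip

Our last result shows that the basins of attraction of the waves are described by Bramson's conditions for \eqref{KPP}, applied to the total density. The initial proportion of mutants plays no role in them.

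\begin{thm}\label{thm:cauchy}
Under Assumption~\ref{ass}, let $u$ solve \eqref{sys} on $(0,\infty)\times\R$ with nonnegative initial data $w_0,m_0\in L^\infty(\R)$, and suppose that $S_0:=w_0+m_0\not\equiv0$.
\begin{enumerate}
\item[(i)] Let $c\geq c_*$. There is a function $s(t)$ such that $\|u(t,\cdot)-U_c(\cdot-s(t))\|_{L^\infty(\R)}\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{B1}
\liminf_{x\to-\infty}\int_x^{x+R}S_0>0\quad\text{for some }R>0
\end{equation}
and
\begin{equation}\label{B2}
\lim_{x\to+\infty}\frac1x\ln\int_x^{2x}S_0=-\lambda\quad(\text{if }c>c_*),\qquad
\limsup_{x\to+\infty}\frac1x\ln\int_x^{2x}S_0\leq-\lambda\quad(\text{if }c=c_*).
\end{equation}
\item[(ii)] If $S_0(x)=0$ for all large $x$, there is $x_\infty\in\R$ such that
\[\lim_{t\to\infty}\ \sup_{x\geq0}\Big|u(t,x)-U_{c_*}\Big(x-c_*t+\frac3{c_*}\ln t-x_\infty\Big)\Big|=0.\]
If \eqref{B1} also holds, the convergence is uniform on $\R$.
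\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:unique}

We attach to each entire solution an amplitude at $+\infty$, and show that this number determines the solution. The proof is concluded in Subsection~\ref{sub:end}.

\subsection{Comparison with the Fisher-KPP equation}

We may exchange the types, and multiply both densities by the same constant. This affects the normalization of $U_c$ only by a translation. From now on we thus assume
\[\kappa_w=1,\qquad\kappa_m=a\geq1,\qquad D:=\mathrm{diag}(1,a).\]
Since $LX=hX$, we have
\begin{equation}\label{f1}
f_w=hw+\mu_m(m-Pw)-wS,\qquad f_m=hm+\mu_w(w-m/P)-amS.
\end{equation}
Let $Q:=\mu_mP/\mu_w$. Then $r_w=h+\mu_w(1-Q)$ and $r_m=h+\mu_m(1-1/Q)$, so that
\begin{equation}\label{Q}
Q\geq1\ \Longrightarrow\ r_w\leq h\leq r_m,\qquad Q<1\ \Longrightarrow\ r_m<h<r_w.
\end{equation}
The vector $\ell:=(1,Q)/(1+PQ)$ is a left eigenvector of $L$, and $\ell\cdot X=1$. With $\Pi z:=(\ell\cdot z)X$ and $\gamma:=\mu_mP+\mu_w/P$, we can write \eqref{f1} as
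\begin{equation}\label{f2}
f(u)=hu-\gamma(u-\Pi u)-S\,Du.
\end{equation}
The function $\rho:=\ell\cdot u$ lies between two positive multiples of $S$. For some constants $k_\pm>0$,
\begin{equation}\label{rho}
\partial_t\rho-\Delta\rho=h\rho-S\,\ell\cdot Du,\qquad k_-\rho^2\leq S\,\ell\cdot Du\leq k_+\rho^2.
\end{equation}

\begin{lem}\label{lem:comp}
Let $u$ solve \eqref{sys}, let $v$ solve \eqref{KPP}, and let $C\geq\max(h/k_-,k_+/h)$. If $v/C\leq\rho\leq Cv$ at $t=0$, then the same holds for all $t>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The functions $Cv$ and $v/C$ solve $\partial_tV-\Delta V=hV-kV^2$ with $k=h/C\leq k_-$ and $k=hC\geq k_+$ respectively. We conclude by \eqref{rho} and the scalar comparison principle.
\end{proof}

\subsection{Estimates at the leading edge}

For $c\geq c_*$ we will often use the identity
\begin{equation}\label{conj}
e^{\lambda x}(\cL-h)\big(e^{-\lambda x}y\big)=-y''-\nu y'.
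\end{equation}

\begin{lem}\label{lem:decay}
If $U$ is a travelling wave of speed $c$, then $c\geq c_*$ and $|U|\leq Ce_c$ for some $C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $\rho=\ell\cdot U$ and $\alpha=-\rho'/\rho$. By \eqref{rho}, $\alpha'=\alpha^2-c\alpha+h+o(1)$ as $x\to+\infty$. If $c<c_*$, there is $\delta>0$ such that $\alpha'\geq\delta(1+\alpha^2)$ whenever $\alpha\geq0$ and $x$ is large. Since $\rho\to0$, $\alpha$ is positive at arbitrarily large points. It then blows up, which is absurd.

So $c\geq c_*$. Now $\alpha'\geq\delta>0$ whenever $\alpha\leq3\lambda/4$ and $x$ is large. Hence $\alpha\geq3\lambda/4$ eventually, and $\rho=O(e^{-3\lambda x/4})$. By \eqref{rho} and \eqref{conj}, $y=e^{\lambda x}\rho$ satisfies $y''+\nu y'=O(e^{-\lambda x/2})$, so $y'+\nu y$ is bounded on $\R_+$. This gives $y=O(1)$ if $\nu>0$, and $y=O(x)$ if $\nu=0$.
\end{proof}

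In the rest of this section $c\geq c_*$ is fixed. We denote points of $\R^N$ by $(x,x')\in\R\times\R^{N-1}$ and work in the moving frame, where the solutions of Theorem~\ref{thm:main}(iii) satisfy
\begin{equation}\label{moving}
\partial_tu-\Delta u-c\,\partial_xu=f(u)\ \text{ on }\R\times\R^N,\qquad S\leq C\min(1,e_c(x))\ \text{ for some }C.
\end{equation}

\begin{lem}\label{lem:edge}
If $u$ satisfies \eqref{moving}, there is $A\geq0$, called the amplitude of $u$, such that $u/e_c(x)\to AX$ as $x\to+\infty$, uniformly in $(t,x')$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
By \eqref{f2}, $z=e^{\lambda x}u$ solves
\[\partial_tz-\Delta z-\nu\partial_xz+\gamma(z-\Pi z)=-F,\qquad F:=e^{\lambda x}S\,Du,\qquad|F|\leq Ce^{-\lambda|x|/2}.\]
It is bounded if $\nu>0$, and is $O(1+x_+)$ if $\nu=0$. Let $T_s$ be the semigroup generated by $\Delta+\nu\partial_x$. Duhamel's formula, with initial time tending to $-\infty$, gives
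\[|z-\Pi z|\leq C\int_0^\infty e^{-\gamma s}\,T_s\big[e^{-\lambda|\cdot|/2}\big](x)\,ds.\]
The right side tends to $0$ as $x\to+\infty$, by dominated convergence. It remains to study $\zeta=\ell\cdot z$, which solves $\partial_t\zeta-\Delta\zeta-\nu\partial_x\zeta=-\ell\cdot F$.

If $\nu>0$, let $I(t)=\int_0^\infty T_s[\ell\cdot F(t-s)]\,ds$. The Green function of $-\partial_x^2-\nu\partial_x$ gives
\[|I|\leq\frac C\nu\int_\R\min\big(1,e^{-\nu(x-y)}\big)e^{-\lambda|y|/2}\,dy,\]
which is bounded and tends to $0$ as $x\to+\infty$. The function $\zeta+I$ is a bounded entire solution of the heat equation with constant drift. It is thus a constant $A$.

If $\nu=0$, let $\zeta^o(t,x,x')=\zeta(t,x,x')-\zeta(t,-x,x')$, define $F^o$ in the same way, and let $I(t)=\int_0^\infty T_s[\ell\cdot F^o(t-s)]\,ds$. The Dirichlet Green function of the half-line gives
\[|I|\leq C\int_0^\infty\min(|x|,y)e^{-\lambda y/2}\,dy\leq C.\]
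So $\zeta^o+I$ is an entire solution of the heat equation, odd in $x$ and $O(1+|x|)$. By interior estimates on large cylinders its gradient is bounded, hence constant. Therefore $\zeta^o+I=Ax$, and $\zeta=Ax+O(1)$ for $x\geq0$.
\end{proof}

\subsection{A maximum principle}

A \emph{minorant} of a function $Y$ at $x_0$ is a $C^2$ function $\phi$ such that $\phi\leq Y$ near $x_0$ and $\phi(x_0)=Y(x_0)$. Differential inequalities on a minorant are required only at $x_0$.

\begin{lem}\label{lem:MP}
Let $Y\geq0$ be continuous on $\R$, with $Y(-\infty)=0$ and $Y=o(e^{\lambda x}e_c(x))$ at $+\infty$. Let $b\geq0$ be continuous and integrable on $\R$. Suppose that, at each point where it is positive, $Y$ has a minorant $\psi$ with $\psi''+\nu\psi'+b|\psi'|\geq0$. Then $Y\equiv0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:MP}]
Let $R,\varepsilon>0$, $B(x)=b(x)+(1+x^2)^{-1}$, and
\[\chi(x)=\int_{-R}^x\exp\Big(-\nu s-\int_0^sB\Big)ds.\]
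Since $B$ is integrable, $Y=o(\chi)$ at $+\infty$, both when $\nu>0$ and when $\nu=0$. If $Y-\varepsilon\chi$ exceeds $Y(-R)$ somewhere on $[-R,\infty)$, it therefore has a positive interior maximum. There, $\psi'=\varepsilon\chi'>0$ and $\psi''\leq\varepsilon\chi''=-(\nu+B)\psi'$, which contradicts the hypothesis. Hence $Y\leq Y(-R)+\varepsilon\chi$ on $[-R,\infty)$. Let $\varepsilon\to0$, then $R\to\infty$.
\end{proof}

\subsection{The amplitude determines the solution}

\begin{prop}\label{prop:rigid}
Let $u,\tilde u$ satisfy \eqref{moving} and have the same amplitude $A$. Then $u=\tilde u$, and this function depends only on $x$. If $A=0$, it vanishes.
\end{prop}

Let $\cH$ be the closure in $C^{1,2}_{loc}$ of the set of translates of $u$ and $\tilde u$ in the variables $(t,x')$. This set is compact and invariant under these translations. Its elements satisfy \eqref{moving} with a common constant, and the limit of Lemma~\ref{lem:edge} is uniform over $\cH$. For $v\in\cH$ we abbreviate $v(0,x,0)$ to $v(x)$; these functions are uniformly Lipschitz. We must show that $v(x)$ does not depend on $v\in\cH$.

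For any $n\in\R^2$,
\begin{equation}\label{touch}
n\cdot v(x_0)=\max_{\tilde v\in\cH}n\cdot\tilde v(x_0)\quad\Longrightarrow\quad\cL(n\cdot v)(x_0)\leq n\cdot f(v(x_0)).
\end{equation}
Indeed $(t,x')\mapsto n\cdot v(t,x_0,x')$ is then maximal at the origin.

If $A=0$, take $Y(x)=e^{\lambda x}\max_{v\in\cH}\ell\cdot v(x)$. Since $\ell\cdot f(v)\leq h\,\ell\cdot v$, we get $Y\equiv0$ from \eqref{touch}, \eqref{conj} and Lemma~\ref{lem:MP}. We assume from now on that $A>0$. All elements of $\cH$ are then positive, and by Lemma~\ref{lem:entire} they take their values in the cone $\{0\leq m\leq Pw\}$.

\subsubsection{Case $Q\geq1$ or $P\leq1$: a hexagonal norm}

Let $\beta=\min(1,P)$ and
\[\cN(z):=\max\Big(|z_1|,\ \frac{|z_2|}\beta,\ \frac P\beta|\ell\cdot z|\Big).\]
Thus $\cN(z)$ is the largest of six linear forms $n\cdot z$. We call $n$ \emph{active} at $z$ if it is one of these six and $n\cdot z=\cN(z)$.

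\begin{lem}\label{lem:hex}
Suppose that $Q\geq1$ or $P\leq1$. Let $v,\tilde v$ be points of the cone $\{0\leq m\leq Pw\}$, and $z=v-\tilde v$. There is an active $n$ at $z$ such that $n\cdot(f(v)-f(\tilde v))\leq h\,n\cdot z$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:hex}]
Let $(w,m)=(v+\tilde v)/2$. As $f$ is quadratic,
\[f(v)-f(\tilde v)=hz-\gamma(z-\Pi z)-Bz,\qquad B=\begin{pmatrix}2w+m&w\\ am&a(w+2m)\end{pmatrix}.\]
Since $\cN(X)=P/\beta$, we have $\cN(\Pi z)\leq\cN(z)$. Hence $n\cdot(z-\Pi z)\geq0$ for every active $n$. It suffices to find an active $n$ with $n\cdot Bz\geq0$.

If $z_1z_2\geq0$, we may assume by symmetry that $z_1,z_2\geq0$. Some active $n$ then has nonnegative entries, and $n\cdot Bz\geq0$.

If $z_1z_2<0$, then $|\ell\cdot z|\leq\max(|z_1|,Q|z_2|)/(1+PQ)$. The hypothesis gives $P/\beta=\max(1,P)\leq1+PQ$, and therefore $\cN(z)=\max(|z_1|,|z_2|/\beta)$. If $|z_2|\leq\beta|z_1|$, we use
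\[\mathrm{sgn}(z_1)(Bz)_1=(2w+m)|z_1|-w|z_2|\geq0.\]
Otherwise we use
\[\mathrm{sgn}(z_2)(Bz)_2\geq a\big(\beta(w+2m)-m\big)|z_1|\geq0.\]
The last inequality is clear if $\beta=1$, and follows from $m\leq Pw$ if $\beta=P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid} when $Q\geq1$ or $P\leq1$]
Let $d(x)=\max_{v,\tilde v\in\cH}\cN(v(x)-\tilde v(x))$. This function is bounded, and is $o(e_c)$ at $+\infty$. Given $x_0$, take a maximizing pair $v,\tilde v$, and take $n$ from Lemma~\ref{lem:hex}. Then $v$ maximizes $n\cdot v(x_0)$ over $\cH$, and $\tilde v$ minimizes it. By \eqref{touch}, the minorant $\phi=n\cdot(v-\tilde v)$ of $d$ at $x_0$ satisfies $\cL\phi\leq h\phi$. By \eqref{conj}, Lemma~\ref{lem:MP} applies to $Y=e^{\lambda x}d$ with $b=0$. So $d\equiv0$.
\end{proof}

\begin{Rk}\label{rk:nonorm}
For some coefficients, no norm on $\R^2$ satisfies $\|e^{tf'(u)}\|\leq e^{ht}$, $t\geq0$, both at $u=0$ and at $u=u^*$. For such a norm, $\Pi=\lim_{t\to\infty}e^{t(L-h)}$ would have norm at most one, which forces $|\ell\cdot e^{f'(u^*)-h}X|\leq1$. Fix $h=1$, $a=2$, $P=20$, $Q=1/20$, and let $\mu_w\to0$. Then $u^*\to(1,0)$ and $f'(u^*)-h\to-\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$, so that $|\ell\cdot e^{f'(u^*)-h}X|\to9e^{-2}>1$.
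\end{Rk}

\subsubsection{Case $Q<1<P$: weighted envelopes}

\begin{proof}[Proof of Proposition \ref{prop:rigid} when $Q<1<P$]
By \eqref{Q}, $r_m<r_w\leq ar_w$. Lemma~\ref{lem:entire} thus gives
\begin{equation}\label{fwpos}
f_w(v)\geq0\quad\text{for all }v\in\cH.
\end{equation}
Taking extrema over $(w,m)\in\cH$, we define
\[\ow(x)=\max_{\cH}\max_{y\geq x}w(y),\qquad\uw(x)=\min_\cH w(x),\qquad\um(x)=\min_\cH m(x).\]
These functions are bounded and Lipschitz, and $\ow$ is nonincreasing.

\medskip

\noindent\emph{Step 1: the envelope $\ow$.} At each $x_0$, one of the following holds:
\begin{itemize}
\item[(a)] the constant $\ow(x_0)$ is a minorant of $\ow$;
\item[(b)] some $(w,m)\in\cH$ satisfies $w(x_0)=\ow(x_0)$, and $w$ is a minorant of $\ow$ with $\cL w\leq f_w(w,m)$.
\end{itemize}
Indeed, (a) holds if the maximum defining $\ow(x_0)$ is reached at some $y>x_0$. Otherwise (b) holds by \eqref{touch}. Since $m\leq Pw$ implies $f_w\leq hw$, in both cases $\ow$ has a minorant $\phi$ with $\cL\phi\leq h\phi$.

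By \eqref{conj}, for $\varepsilon>0$ the positive function $e^{\lambda x}\ow+\varepsilon e^x$ has no local maximum. It tends to $0$ at $-\infty$, so it is nondecreasing. Hence $e^{\lambda x}\ow$ is nondecreasing. It follows that $e^{\lambda x}\phi(x)\leq e^{\lambda x_0}\phi(x_0)$ just to the left of $x_0$. The minorant therefore satisfies
\begin{equation}\label{phi}
\cL\phi\leq h\phi,\qquad\phi'\geq-\lambda\phi\qquad\text{at }x_0.
\end{equation}

\medskip

\noindent\emph{Step 2: the weight.} The constants $0$ and $P$ are a subsolution and a supersolution of
\begin{equation}\label{q}
-q''-\nu q'=\mu_w(1-q/P)-a\,\ow\,q(1+q)\quad\text{on }\R.
\end{equation}
So there is a $C^2$ solution with $0\leq q\leq P$. Let $s>0$ and $d=q-q(\cdot+s)$. As $\ow$ is nonincreasing, $-d''-\nu d'+(\mu_w/P)d\leq0$ wherever $d>0$. Since $d$ is bounded, the maximum principle gives $d\leq0$. Thus $q'\geq0$.

Set $g=1+(1-1/P)q$. We have $1-g/P=(1-1/P)(1-q/P)$ and $(1-1/P)(1+q)\leq g$. Hence
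\begin{equation}\label{g}
1\leq g\leq\min(P,1+q),\qquad g'\geq0,\qquad-g''-\nu g'\geq\mu_w(1-g/P)-aq\,\ow g.
\end{equation}

\medskip

\noindent\emph{Step 3: an enlarged upper envelope for $m$.} Define
\[\om(x)=\max\Big(\max_\cH m(x),\ q(x)\ow(x)\Big).\]
We claim that at each $x_0$, $\om$ has a minorant $\tilde\phi$ such that
\begin{equation}\label{mbar}
\cL\tilde\phi\leq f_m(W,\om)\quad\text{for some }W\in[\uw(x_0),\ow(x_0)].
\end{equation}
If $\om(x_0)=\max_\cH m(x_0)$, this is \eqref{touch}. Otherwise take $\tilde\phi=q\phi$, with $\phi$ as in \eqref{phi}. Since $q'\geq0$ and $c-2\lambda=\nu$, we get from \eqref{q} and \eqref{f1}
\[\cL(q\phi)=q\cL\phi-\phi q''-(c\phi+2\phi')q'\leq hq\,\ow-\ow(q''+\nu q')=f_m(\ow,q\,\ow).\]

\medskip

\noindent\emph{Step 4: the envelopes coincide.} Let
\[d_w=\ow-\uw,\qquad d_m=\om-\um,\qquad Y=e^{\lambda x}\max(d_w,d_m/g).\]
The functions $d_w,d_m$ are nonnegative and bounded. At $+\infty$ we have $\ow\sim\uw\sim Ae_c$ and $\um\sim APe_c$, while $\om\leq P\ow$. So $d_w$ and $d_m$ are $o(e_c)$. We check the remaining hypothesis of Lemma~\ref{lem:MP} at a point $x_0$, with $b=2g'/g$, which is integrable by \eqref{g}.

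Suppose first that $d_m\leq gd_w$ at $x_0$. By \eqref{conj}, it suffices to find a minorant $\phi$ of $d_w$ with $\cL\phi\leq h\phi$. We take the minorant of Step~1, minus a function $w$ that realizes $\uw(x_0)$. In case (a), \eqref{touch} and \eqref{fwpos} give $\cL\phi\leq0\leq h\phi$. In case (b), \eqref{touch} gives $\cL\phi\leq f_w(\ow,M)-f_w(\uw,M')$ with $M,M'\in[\um,\om]$. Moreover
\[\ow M-\uw M'\geq\ow\,\um-\uw\,\om=\om d_w-\ow d_m\geq\ow(qd_w-d_m).\]
Therefore, by \eqref{f1} and the first inequalities in \eqref{g},
\begin{align*}
(\cL-h)\phi&\leq\mu_m(M-M'-Pd_w)-(\ow+\uw)d_w-(\ow M-\uw M')\\
&\leq\mu_m(d_m-Pd_w)+\ow\big(d_m-(1+q)d_w\big)\leq0.
\end{align*}

Suppose now that $d_m>gd_w$ at $x_0$. By \eqref{mbar} and \eqref{touch}, $d_m$ has a minorant $\phi$ with $\cL\phi\leq f_m(W,\om)-f_m(W',\um)$, where $W,W'\in[\uw,\ow]$. We have $W\om-W'\um\geq-\um d_w$. Using $d_w\leq d_m/g\leq d_m$ and $\om\geq q\,\ow$, we obtain
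\begin{align*}
(\cL-h)\phi&\leq\mu_w(d_w-d_m/P)-a(\om+\um)d_m+a\,\um d_w\\
&\leq\big(\mu_w(1-g/P)-aq\,\ow g\big)\frac{d_m}g\leq(-g''-\nu g')\frac\phi g.
\end{align*}
The function $\psi=e^{\lambda x}\phi/g$ is a minorant of $Y$. By \eqref{conj}, the last inequality reads $\psi''+\nu\psi'+b\psi'\geq0$.

Lemma~\ref{lem:MP} now gives $d_w\equiv d_m\equiv0$, which proves the proposition.
\end{proof}

\subsection{Construction and uniqueness of the travelling waves}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:decay}, there is no wave of speed $c<c_*$. Let $c\geq c_*$. It is classical that $\varphi_c$ lies between two positive multiples of $\min(1,e_c)$. Solve \eqref{sys} on $\R$ with initial datum $\varphi_cX$. By Lemma~\ref{lem:comp}, $\rho(t,x+ct)$ stays between two positive multiples of $\varphi_c(x)$.

Along some sequence $t_n\to\infty$, the functions $u(t+t_n,x+c(t+t_n))$ thus converge to a solution of \eqref{moving} that obeys the same bounds. Its amplitude is positive, and by Proposition~\ref{prop:rigid} it does not depend on $t$. We call $U_c$ its translate of amplitude one. If $x_n\to-\infty$, any limit of $U_c(x_n+x-ct)$ is an entire solution with $\inf S>0$. It equals $u^*$ by Lemma~\ref{lem:liouville}. This proves (i).

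A solution as in (iii) has an amplitude $A$, which is positive by Proposition~\ref{prop:rigid}. The wave $U_c(\cdot-k)$ with $e^{\lambda k}=A$ has the same amplitude, so the two coincide. This proves (iii). Part (ii) follows from (iii) and Lemma~\ref{lem:decay}.
\end{proof}

\section{Proof of Theorem \ref{thm:shape}}\label{sec:shape}

In this section $a>1$, $r_m<ar_w$ and $(w,m)=U_c$. As in \cite{GR}, we locate the extrema of the profile with respect to nullclines. We do so first in the variables $S$ and $\theta=m/S$, whose nullclines $S=\sigma(\theta)$ and $\theta=\tau(S)$ are described in Lemma~\ref{lem:null}. Here both $\sigma$ and $\tau$ are strictly decreasing. By Theorem~\ref{thm:main} and Lemma~\ref{lem:entire},
\begin{equation}\label{ends}
0=S(+\infty)<S\leq S(-\infty)=S^*,\qquad\theta^*=\theta(-\infty)\leq\theta\leq\theta(+\infty)=\tau(0).
\end{equation}

\subsection{Total density and proportion of mutants}

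\begin{prop}\label{prop:mono}
We have $S'<0$, $\theta'>0$ and $w'<0$ on $\R$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $\mathcal E$ be the set of $x\in\R$ such that $S(y)>S(x)$ for some $y>x$.

\medskip

\noindent\emph{Step 1: if $x\in\mathcal E$, there are $x_1<x_2$ with $\theta(x_1)>\theta(x_2)$ and $S(x)\geq\sigma(\theta(x_1))$.} Take $y>x$ with $S(y)>S(x)$. Let $x_1$ minimize $S$ on $(-\infty,y]$, and let $x_2$ maximize $S$ on $[x_1,\infty)$. By \eqref{ends}, these points exist and are interior. The first equation of \eqref{Stheta} gives
\[\sigma(\theta(x_1))\leq S(x_1)\leq S(x)<S(x_2)\leq\sigma(\theta(x_2)),\]
and the claim follows.

\medskip

\noindent\emph{Step 2: if $x_1<x_2$ and $\theta(x_1)>\theta(x_2)$, there is $x_3\in\mathcal E$ with $\theta(x_1)\leq\tau(S(x_3))$.} Let $x_3$ maximize $\theta$ on $(-\infty,x_2]$, and let $x_4$ minimize $\theta$ on $[x_3,\infty)$. Again these points exist and are interior. The second equation of \eqref{Stheta} gives
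\[\tau(S(x_3))\geq\theta(x_3)\geq\theta(x_1)>\theta(x_4)\geq\tau(S(x_4)).\]
So $S(x_3)<S(x_4)$, and $x_3\in\mathcal E$.

\medskip

\noindent\emph{Step 3: conclusion.} Suppose that $\mathcal E\neq\emptyset$, and let $s_0=\inf_{\mathcal E}S<S^*$. Steps 1 and 2 give $S(x)\geq\sigma(\tau(s_0))$ for all $x\in\mathcal E$. Thus $s_0\geq\sigma(\tau(s_0))$, contrary to Lemma~\ref{lem:null}. Hence $S'\leq0$, and $\theta'\geq0$ by Step~2.

Differentiating the second equation of \eqref{Stheta}, we see that $\theta'$ solves a linear second order equation with source $\partial_sG(S,\theta)S'\geq0$. Since $\theta^*<\tau(0)$, the strong maximum principle gives $\theta'>0$. If $S'(x_0)=0$, then $x_0$ is a maximum of $S'$. At this point $S''=0$ and $S'''\leq0$, and hence $S=\sigma(\theta)$. Differentiating the first equation then gives $-S'''=\kappa(\theta)S\sigma'(\theta)\theta'<0$, a contradiction. So $S'<0$, and $w=(1-\theta)S$ satisfies $w'<0$.
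\end{proof}

\subsection{Density of mutants}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Only the statements on $m$ remain. Let $\omega=r_m-\mu_w-\mu_m$.

\medskip

\noindent\emph{Step 1: $m'$ vanishes at most once.} For $w>0$, the polynomial $f_m(w,\cdot)$ has one negative root and one positive root $M(w)$. We can thus write $f_m=-k\,(m-M(w))$ along the wave, with a positive function $k$. Since $f_m(w,\mu_w/a)=\omega\mu_w/a$, the number $aM(w)-\mu_w$ has the sign of $\omega$. As $\partial_wf_m=\mu_w-am$ and $w'<0$, the derivative $(M\circ w)'$ also has the sign of $\omega$.

The functions $y=e^{cx}m'$ and $d=m-M(w)$ solve the cooperative system
\[y'=e^{cx}k\,d,\qquad d'=e^{-cx}y-(M\circ w)',\qquad y(-\infty)=0.\]
Let $\omega\leq0$. The quadrant $\{y\geq0,d\geq0\}$ is then forward invariant. Suppose that $y(x_0)\geq0$. Either $d(x_0)\geq0$, or $y'(x_0)<0$ and $y$ has a positive maximum in $(-\infty,x_0)$, at which $d=0$. In both cases the trajectory meets the quadrant, so that $m'\geq0$ on $[x_0,\infty)$. This contradicts $m(+\infty)=0$. Hence $m'<0$ on $\R$.

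Let $\omega>0$. A trajectory that meets $\{y\leq0,d\leq0\}$ stays afterwards in the interior of this quadrant. The same argument shows that $m'(x_0)\leq0$ implies $m'<0$ on $(x_0,\infty)$. As $m'$ is negative somewhere, it only remains to exclude that $m'<0$ on all of $\R$.

\medskip

\noindent\emph{Step 2: $m$ is not decreasing when $\omega>0$.} Suppose that $m'<0$ on $\R$. Then $Z=-U_c'$ has positive components and solves $\cL Z=JZ$, where $J=f'(U_c)$. Since $\theta'>0$, the ratio $\zeta=Z_2/Z_1$ lies in $(0,m/w)$. It satisfies
\begin{equation}\label{wronsk}
\big(e^{cx}Z_1^2\zeta'\big)'=e^{cx}Z_1^2\,E(x,\zeta),\qquad E(x,\zeta):=-J_{21}+(J_{11}-J_{22})\zeta+J_{12}\zeta^2.
\end{equation}
Let $p=m^*/w^*$. Using $f(u^*)=0$, we find that $E(x,\cdot)$ tends, as $x\to-\infty$, to
\[E^*(\zeta)=(am^*-\mu_w)+\Big(\frac{\mu_w}p-w^*+am^*-\mu_mp\Big)\zeta+(\mu_m-w^*)\zeta^2.\]
We claim that $E^*>0$ on $[0,p]$. We have $E^*(0)=aM(w^*)-\mu_w>0$ and $E^*(p)=(a-1)m^*(1+p)>0$. If $w^*\geq\mu_m$, the claim follows by concavity. If $w^*<\mu_m$, note that
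\[\mu_w-\mu_mp=r_w-S^*=\sigma(0)-\sigma(\theta^*)>0.\]
Then $\mu_w/p>\mu_m>w^*$ and $am^*>\mu_w>\mu_mp$, so all coefficients of $E^*$ are positive.

Hence $E(x,\zeta(x))\geq\delta>0$ near $-\infty$. The function $e^{cx}Z_1^2\zeta'=e^{cx}(Z_1Z_2'-Z_2Z_1')$ tends to $0$ at $-\infty$. Integrating \eqref{wronsk}, we get for all sufficiently negative $x$
\[\zeta'(x)\geq\delta\int_{x-1}^xe^{c(s-x)}\frac{Z_1(s)^2}{Z_1(x)^2}\,ds\geq\delta'>0.\]
The last step is Harnack's inequality for $\cL Z_1=(J_{11}+J_{12}\zeta)Z_1$, whose coefficients are bounded. This lower bound on $\zeta'$ is incompatible with $\zeta>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:cauchy}}\label{sec:cauchy}

Let $b(t)=-(3/c_*)\ln t$ and $s_*(t)=c_*t+b(t)$. We use three known results on the solution $v$ of \eqref{KPP} on $\R$ with measurable initial datum $0\leq v_0\leq1$.
\begin{itemize}
\item[(S1)] For $c\geq c_*$, there is $s(t)$ with $\|v(t,\cdot)-\varphi_c(\cdot-s(t))\|_{L^\infty(\R)}\to0$ if and only if $v_0$ satisfies \eqref{B1} and \eqref{B2}. This is \cite[Theorem A]{Bramson}, after rescaling.
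\item[(S2)] If $v_0\not\equiv0$ vanishes for large $x$, there is $s(t)=s_*(t)+O(1)$ with $\|v(t,\cdot)-\varphi_{c_*}(\cdot-s(t))\|_{L^\infty(\R_+)}\to0$; see \cite{Bramson,HNRR}.
\item[(S3)] If $v_0$ is the indicator function of a half-line $(-\infty,R)$ and $v(t,s(t))=1/2$, then $v(t,s(t)+x)\leq\varphi_{c_*}(x)$ for $x\geq0$ and $t>0$; see \cite{KPP,Bramson}.
\end{itemize}
From now on $v_0=S_0/\|S_0\|_\infty$. By Lemma~\ref{lem:comp},
\begin{equation}\label{sandwich}
C^{-1}v\leq S\leq Cv\quad\text{on }(0,\infty)\times\R.
\end{equation}
As in \cite{HNRR} for the scalar equation, we identify the large time limits of $u$ through a classification of entire solutions, here Theorem~\ref{thm:main}(iii).

\begin{lem}\label{lem:transfer}
Let $u,\tilde u$ solve on $(0,\infty)\times\R$ two systems of the form \eqref{sys} that satisfy Assumption~\ref{ass} with the same $h$. Let $U_c,\tilde U_c$ be their waves, and suppose that $C^{-1}\tilde S\leq S\leq C\tilde S$. If $\|\tilde u(t,\cdot)-\tilde U_c(\cdot-\tilde s(t))\|_\infty\to0$, then $\|u(t,\cdot)-U_c(\cdot-s(t))\|_\infty\to0$ for some $s(t)=\tilde s(t)+O(1)$.
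\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
For $t'>0$, continuous dependence on the data gives $\|\tilde u(t+t',\cdot)-\tilde U_c(\cdot-\tilde s(t)-ct')\|_\infty\to0$. Since $\tilde U_c$ has different limits at $\pm\infty$, it follows that $\tilde s(t+t')-\tilde s(t)\to ct'$. This then holds for all $t'\in\R$.

Let $t_n\to\infty$ and $x_n-\tilde s(t_n)\to\xi\in\{-\infty,0,+\infty\}$. Then $\tilde u(t_n+t,x_n+x)\to\tilde U_c(x-ct+\xi)$. Along a subsequence, $u(t_n+t,x_n+x)$ converges to an entire solution whose total density is comparable to that of $\tilde U_c(x-ct+\xi)$. If $\xi=+\infty$, this limit is $0$. If $\xi=-\infty$, it is $u^*$ by Lemma~\ref{lem:liouville}. If $\xi=0$, it is $U_c(x-ct-k)$ by Theorem~\ref{thm:main}(iii), and a comparison of the tails gives $|k|\leq k_0$, with $k_0$ independent of the sequence.

The last case shows that, along a subsequence, $u(t_n,\tilde s(t_n)+\cdot)\to U_c(\cdot-k)$ locally uniformly. The first two show that this convergence is uniform. Hence $\min_{|k|\leq k_0}\|u(t,\cdot)-U_c(\cdot-\tilde s(t)-k)\|_\infty\to0$.
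\end{proof}

The next lemma will show that the shift converges. As for the scalar equation \cite{NRR}, its limit is given by a first moment.

\begin{lem}\label{lem:moment}
Suppose that $S_0$ vanishes for large $x$, and let $c=c_*$. There are $A\in\R$ and $C>0$ such that
\begin{gather}
\rho(t,x)\leq C\min\big(1,e_{c_*}(x-s_*(t))\big)\quad\text{for }t\geq1,\ x\in\R,\label{upper}\\
\limsup_{T\to\infty}\big|e^{\lambda\eta}\rho(T,s_*(T)+\eta)-A\eta\big|\leq C\quad\text{for all }\eta>0.\label{slope}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
The datum $v_0$ lies below the indicator function of a half-line. So \eqref{upper} follows from \eqref{sandwich}, (S2) and (S3).

Let $y(t,x)=e^{\lambda x}\rho(t,c_*t+x)$. Since $e^{\lambda b(t)}=t^{-3/2}$, \eqref{rho} and \eqref{upper} give
\begin{equation}\label{F}
\partial_ty-\partial_x^2y=-F,\qquad0\leq F(t,x)\leq Ct^{-3/2}e^{-\lambda|x-b(t)|/2}\quad(t\geq1).
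\end{equation}
Moreover $y(1,x)\leq Ce^{-\lambda|x|}$, because $\rho(1,\cdot)$ has a Gaussian tail at $+\infty$. On $[1,\infty)\times\R$ consider the signed measure
\[d\Gamma=y(1,x)\,dx\,\delta_{t=1}-F\,dx\,dt.\]
The integrals $M_0=\int d\Gamma$ and $M_1=\int x\,d\Gamma$ converge absolutely.

Fix $\eta>0$, write $z=x-b(T)$, and let
\[H_t(\eta,z)=\frac{e^{-(\eta-z)^2/4t}-e^{-(\eta+z)^2/4t}}{\sqrt{4\pi t}}.\]
Duhamel's formula for $y$ at the two points $b(T)\pm\eta$ gives
\begin{equation}\label{duhamel}
e^{\lambda\eta}\rho(T,s_*(T)+\eta)-e^{-\lambda\eta}\rho(T,s_*(T)-\eta)=T^{3/2}\int_{\{t<T\}}H_{T-t}(\eta,z)\,d\Gamma.
\end{equation}

For $T/2<t<T$ we have $T^{3/2}F\leq Ce^{-\lambda|z|/2}$. Since $\int_0^\infty|H_t(\eta,z)|\,dt=\min(\eta,|z|)$, the contribution of these times to \eqref{duhamel} is bounded independently of $\eta$ and $T$.

For $1\leq t\leq T/2$, we use that $H_t$ is odd in $z$ and equals $(4\pi t)^{-1/2}e^{-(\eta-z)^2/4t}(1-e^{-\eta z/t})$. This yields
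\[\big|\sqrt{4\pi}\,T^{3/2}H_{T-t}(\eta,z)-\eta z\big|\leq C_\eta\,|z|\,\frac{t+z^2}T.\]
By \eqref{F}, $\int|z|^jF(t,x)\,dx\leq Ct^{-3/2}(1+|\ln(T/t)|)^j$ for $j\leq3$. The error above therefore has integral $O(T^{-1/2}\ln^3T)$ against $|\Gamma|$ over $\{t\leq T/2\}$, and $\int_{\{t>T/2\}}|z|\,d|\Gamma|\to0$. So the times $t\leq T/2$ contribute
\[\frac\eta{\sqrt{4\pi}}\big(M_1-b(T)M_0\big)+o(1).\]
The left side of \eqref{duhamel} is bounded in $T$, whereas $b(T)\to-\infty$. Hence $M_0=0$, and \eqref{slope} holds with $A=M_1/\sqrt{4\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
The pair $(v/2,v/2)$ solves \eqref{sys} with $r_w=r_m=\kappa_w=\kappa_m=h$ and $\mu_w=\mu_m=1$. The waves of this system are the translates of $(\varphi_c/2,\varphi_c/2)$. By \eqref{sandwich}, Lemma~\ref{lem:transfer} applies in both directions, so (i) follows from (S1).

For (ii), let $t_n\to\infty$. Any limit of $u(t_n+t,s_*(t_n)+x)$ is nonzero by (S2) and \eqref{sandwich}. By \eqref{upper} and Theorem~\ref{thm:main}(iii), it equals $U_{c_*}(x-c_*t-k)$ for some $k$. By \eqref{slope},
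\[\big|e^{\lambda\eta}\,\ell\cdot U_{c_*}(\eta-k)-A\eta\big|\leq C\quad\text{for all }\eta>0.\]
Dividing by $\eta\to\infty$ gives $e^{\lambda k}=A$. So $k=:x_\infty$ does not depend on the sequence, and $u(t,s_*(t)+\cdot)\to U_{c_*}(\cdot-x_\infty)$ locally uniformly.

If $x_n-s_*(t_n)\to+\infty$, then $u(t_n,x_n)\to0$ by \eqref{upper}. If $x_n\geq0$ and $x_n-s_*(t_n)\to-\infty$, any limit of $v(t_n+t,x_n+x)$ equals $1$ for $x\geq0$ by (S2), hence everywhere by the strong maximum principle. Then $u(t_n,x_n)\to u^*$ by \eqref{sandwich} and Lemma~\ref{lem:liouville}. The convergence is thus uniform on $x\geq0$. Finally, if \eqref{B1} holds, part (i) gives uniform convergence on $\R$ with some shift $s(t)$, and the local convergence forces $s(t)-s_*(t)\to x_\infty$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Nullclines of the reaction terms}

For a positive solution of \eqref{sys}, the functions $S$ and $\theta=m/S$ satisfy
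\begin{equation}\label{Stheta}
\partial_tS-\Delta S=\kappa(\theta)S\big(\sigma(\theta)-S\big),\qquad
\partial_t\theta-\Delta\theta-2\frac{\nabla S}S\cdot\nabla\theta=G(S,\theta),
\end{equation}
where
\begin{gather*}
\kappa(\theta)=1-\theta+a\theta,\qquad\sigma(\theta)=\frac{r_w(1-\theta)+r_m\theta}{\kappa(\theta)},\qquad\sigma'(\theta)=\frac{r_m-ar_w}{\kappa(\theta)^2},\\
G(s,\theta)=\theta(1-\theta)\big(r_m-r_w-(a-1)s\big)+\mu_w(1-\theta)-\mu_m\theta.
\end{gather*}

\begin{lem}\label{lem:null}
There is a continuous nonincreasing function $\tau:\R_+\to(0,1)$, strictly decreasing if $a>1$, such that $G(s,\theta)$ has the sign of $\tau(s)-\theta$ for $\theta\in[0,1]$. It satisfies $\tau(0)=P/(1+P)$. There is $S^*>0$ such that $\sigma(\tau(s))-s$ has the sign of $S^*-s$. With $\theta^*=\tau(S^*)$, the only positive zero of $f$ is $u^*=S^*(1-\theta^*,\theta^*)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:null}]
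The polynomial $G(s,\cdot)$ has degree at most two, and is positive at $0$ and negative at $1$. It thus has a single zero $\tau(s)$ in $(0,1)$, which is simple. The monotonicity of $\tau$ follows from $\partial_sG=-(a-1)\theta(1-\theta)$.

The equation $G(s,\theta)=0$ says that $(1-\theta,\theta)$ is an eigenvector of $L-sD$. This gives the value of $\tau(0)$. Adding the two components, we see that the Perron eigenvalue of $L-sD$ is $\Lambda(s)=\kappa(\tau(s))\big(\sigma(\tau(s))-s\big)$. We have $\Lambda(0)=h>0$ and $\Lambda(s+s')\leq\Lambda(s)-s'$ for $s'>0$. So $\Lambda$ changes sign exactly once, at some $S^*>0$. The last statement follows from $f(u)=(L-SD)u$.
\end{proof}

\subsection{Bounds on entire solutions}

\begin{lem}\label{lem:entire}
A positive entire solution of \eqref{sys} satisfies $\tau(\sup S)\leq\theta\leq\tau(0)$, and in particular $m\leq Pw$. If $r_m\leq ar_w$, it also satisfies $S\leq S^*$, $\theta\geq\theta^*$ and $f_w(u)\geq0$.
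\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:entire}]
Let $\vartheta(t)$ solve $\vartheta'=G(s,\vartheta)$ for $t\geq t_0$, and let $W=m-\vartheta S=S(\theta-\vartheta)$. Then
\[\partial_tW-\Delta W=S\big(G(S,\theta)-G(s,\vartheta)\big)+\kappa(\theta)\big(\sigma(\theta)-S\big)W.\]
Take $s=0$ and $\vartheta(t_0)=1$. Since $G(S,\theta)\leq G(0,\theta)$, the right side is at most a bounded function times $W$. So $W\leq0$ for $t\geq t_0$. Letting $t_0\to-\infty$ gives $\theta\leq\tau(0)$. The choice $s=\bar S:=\sup S$, $\vartheta(t_0)=0$ gives the lower bound in the same way.

If $r_m\leq ar_w$, then $\sigma$ is nonincreasing, so $\sigma(\theta)\leq\sigma_0:=\max(0,\sigma(\tau(\bar S)))$. By \eqref{Stheta}, $\partial_tS-\Delta S\leq-(S-\sigma_0)^2$ wherever $S>\sigma_0$. Hence $S\leq\sigma_0+1/(t-t_0)$ for all $t>t_0$, and $0<\bar S\leq\sigma_0$. Lemma~\ref{lem:null} yields $\bar S\leq S^*$, and then $\theta\geq\theta^*$. Finally,
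\[\frac{f_w(u)}w=\mu_m\Big(\frac mw-\frac{m^*}{w^*}\Big)+S^*-S\geq0.\qedhere\]
\end{proof}

The last lemma is a form of the global stability result of Griette and Matano \cite{GM1,GM2}. We include a short proof, based like theirs on a Lyapunov function.

\begin{lem}\label{lem:liouville}
An entire solution of \eqref{sys} with $\inf S>0$ equals $u^*$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:liouville}]
By Lemma~\ref{lem:entire}, $u$ takes its values in a compact subset of $(0,\infty)^2$. Let $z=u-u^*$, $p=m/w$, $b_1=\mu_m/w^*$ and $b_2=\mu_w/(am^*)$. Then
\[\frac{f_w}w=-(1+b_1p)z_1-(1-b_1)z_2,\qquad\frac{f_m}{am}=-(1-b_2)z_1-(1+b_2/p)z_2.\]
The infimum over $k>0$ of $|1-b_1+k(1-b_2)|/(2\sqrt k)$ is $\big((1-b_1)(1-b_2)\big)_+^{1/2}$, which is less than $1+\sqrt{b_1b_2}$. We can thus choose $k>0$ and $\delta\in(0,1)$ such that
\[|1-b_1+k(1-b_2)|\leq2\sqrt k\,\big(1-\delta+\sqrt{b_1b_2}\big).\]
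Consider the nonnegative convex function
\[V(u)=z_1-w^*\ln\frac w{w^*}+\frac ka\Big(z_2-m^*\ln\frac m{m^*}\Big).\]
Since $b_1pz_1^2+kb_2z_2^2/p\geq2\sqrt{kb_1b_2}\,|z_1z_2|$, we obtain, for some $\delta'>0$,
\[(\partial_t-\Delta)V(u)\leq z_1\frac{f_w}w+kz_2\frac{f_m}{am}\leq-\delta(z_1^2+kz_2^2)\leq-\delta'V(u).\]
Hence $V(u(t,\cdot))\leq e^{-\delta'(t-t_0)}\sup V(u)$ for all $t_0<t$, and $V(u)\equiv0$.
\end{proof}

\end{document}
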